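\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ee}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\fd}{\frac d2}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\tL}{\widetilde L}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\cqfd}{\hfill$\blacksquare$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{A short proof of uniform local existence and convergence for capillary Navier-Stokes systems with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of F.~Charve's theorems on the Navier-Stokes-Korteweg system and two of its non-local approximations. For large critical data without vacuum and any smooth pressure law, the three systems are uniquely solvable on a common time interval, and the non-local solutions converge to the local one at an explicit rate. We write the solution as a small perturbation of a smooth state that does not depend on time. The problem then reduces to one linear estimate with smooth stationary coefficients and one Lipschitz bound for the remaining terms.
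\end{abstract}

\section{Introduction}
\subsection{Presentation of the systems}

A viscous fluid with diffuse interfaces, of density $\rho$ and velocity $u$, is described in $\R^d$, $d\geq2$, by
$$
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-\cA u+\n P(\rho)=\kappa\rho\n D[\rho].
\end{cases}
$$
Here $\cA=\mu\Delta+(\lambda+\mu)\n\dv$ with $\mu>0$ and $\nu=\lambda+2\mu>0$, and $\kappa>0$. The pressure $P$ is smooth on $]0,\infty[$, and no sign is imposed on $P'$.

We consider three capillary terms: the local one of Korteweg (see \cite{DS}), a convolution model (see \cite{R1,CH}), and the order parameter model of C.~Rohde \cite{R2}. In each case $\kappa D=-m(|\n|)$ is a radial Fourier multiplier:
$$
\begin{array}{lll}
(NSK)& D[\rho]=\Delta\rho,& m(y)=\kappa y^2,\\[1mm]
(NSRW_\ee)& D[\rho]=\ee^{-2}(\phi_\ee*\rho-\rho),\quad \widehat{\phi_\ee}(\xi)=e^{-\ee^2|\xi|^2},& m(y)=\kappa\ee^{-2}(1-e^{-\ee^2y^2}),\\[1mm]
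(NSOP_\alpha)& D[\rho]=\alpha^2(c-\rho),\quad \alpha^2c-\Delta c=\alpha^2\rho,& m(y)=\kappa\alpha^2y^2/(\alpha^2+y^2).
\end{array}
$$
With $\rho=1+q$, $M=m(|\n|)$ and $H'(x)=P'(x)/x$, all three systems take the form
$$
\begin{cases}
\p_tq+u\cdot\n q+\rho\dv u=0,\\
\p_tu+u\cdot\n u-\rho^{-1}\cA u+\n H(\rho)+\n Mq=0,\\
(q,u)_{|t=0}=(q_0,u_0).
\end{cases}
\leqno{(S_M)}
$$

\subsection{Earlier work and method}

Near a stable constant state, global solutions in critical Besov spaces were obtained by R.~Danchin \cite{Dinv} without capillarity, and by R.~Danchin and B.~Desjardins \cite{DD} for $(NSK)$. In the same regime, the passage from the non-local models to $(NSK)$ is studied in \cite{CH,Corder}. For large density variations and no capillarity, local existence is proved in \cite{Dtruly,CMZ,DLag}.

The large data problem with capillarity was solved by F.~Charve \cite{C}, whose proof is the only one we know. Since the norm of $M$ blows up as $\ee\to0$ or $\alpha\to\infty$, the two equations have to be estimated together. In \cite{C} this is done for a linear system whose coefficients are rough and depend on time. The solution is compared with a free linear evolution, and ten bounds are propagated along an iterative scheme, among them bounds on the time derivatives and on the high frequencies of the coefficients. For the non-local models this is first done with smoother data, and a compactness argument follows.

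Our proof rests on three observations.
\begin{itemize}
\item We subtract from $(\rho,u)$ the \emph{stationary} state $(r,U)=(1+\dot S_Nq_0,\dot S_Nu_0)$. The remainder is initially small, and it stays small for a time proportional to $4^{-N}$. The linear system then involves only the smooth function $r(x)$ and a drift. One bootstrap inequality replaces the ten bounds.
\item One Lipschitz estimate for the nonlinear terms (Lemma \ref{lemNL}) yields the uniform bound, the contraction, the uniqueness and the convergence rate.
\item The estimates hold uniformly on a convex class of operators $M$. For $(NSK)$, existence follows from the contraction principle. A non-local model is the limit of models of the same parabolic type, obtained by mixing in a small local capillarity. Neither smoother data nor compactness is needed.
\end{itemize}

Several ingredients are borrowed. Truncating the frequencies of the density comes from \cite{Dtruly}. Time-independent coefficients, handled by the method of continuity, appear in the Lagrangian approach of \cite{DLag}. Our Lyapunov functional is that of \cite{C}, which goes back to \cite{Dinv,CH}, with stationary weights. The logarithmic argument for uniqueness is that of \cite{Duniq}. The only results used without proof are the classical ones recalled in the appendix. As in the theorems of \cite{C}, the coefficients $\lambda,\mu,\kappa$ are constant.

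\section{Statement of the results}

We write $f_j=\ddj f$, $B^s_\iota=\dot B^s_{2,\iota}$ for $\iota\in\{1,\infty\}$, and
$$
\|f\|_{\tL^p_tB^s_\iota}=\big\|\big(2^{js}\|f_j\|_{L^p(0,t;L^2)}\big)_{j\in\Z}\big\|_{\ell^\iota}.
$$
The index $\iota$ is omitted when it equals $1$. Note that $\tL^1_tB^s=L^1_tB^s$.

\begin{defi}
The operator $M=m(|\n|)$ is \emph{admissible} if $m\geq0$ is continuous and nondecreasing, and $m(y)/y^2$ is nonincreasing and at most $\kappa$. It is \emph{bounded} if $m$ is bounded, and \emph{coercive} if $m(y)\geq\theta\kappa y^2$ for some $\theta\in]0,1]$.
\end{defi}

The three operators above are admissible. The first is coercive and the other two are bounded. For any admissible $M$, the symbol is comparable to $m(2^j)$ on the spectrum of $f_j$, with absolute constants.

\begin{defi}
We set
\begin{align*}
\|u\|_{W^s_\iota(t)}&=\|u\|_{\tL^\infty_tB^{s-1}_\iota}+\|u\|_{\tL^1_tB^{s+1}_\iota},\\
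\|(q,u)\|_{E^s_{M,\iota}(t)}&=\|q\|_{\tL^\infty_tB^s_\iota}+\|Mq\|_{\tL^1_tB^s_\iota}+\|u\|_{W^s_\iota(t)}.
\end{align*}
The Banach space $E_M(t)$ consists of the pairs in $\mathcal C([0,t];B^\fd\times B^{\fd-1})$ with finite $E^\fd_M(t)$ norm. A \emph{solution} on $[0,t]$ is an element of $E_M(t)$ which satisfies $(S_M)$ and $\inf\rho>0$.
\end{defi}

\begin{rem}
These are the spaces of \cite{C}. Indeed $\|Mq\|_{B^s}$ is equivalent to $\|q\|_{B^{s+2}}$ for $(NSK)$. For the non-local models it is equivalent, uniformly in $\beta=1/\ee$ or $\beta=\alpha$, to the hybrid norm $\sum_j\min(\beta^2,4^j)2^{js}\|q_j\|_{L^2}$.

For a continuous solution with finite $L^1_t$ norms, the $\tL^\infty_t$ norms are automatically finite. For $u$ this holds because $\p_tu\in L^1_tB^{\fd-1}$. For $q$ it follows from the $L^2$ estimate for each block of the mass equation and from \eqref{commut}.
\end{rem}

\subsection{Existence}

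Throughout the article we assume that
$$
A_0=\|q_0\|_{B^\fd}+\|u_0\|_{B^{\fd-1}}<\infty,\qquad 0<\rho_*\leq1+q_0\leq\rho^*.
$$
The letter $C$ stands for constants that depend only on $d,\lambda,\mu,\kappa,P,\rho_*,\rho^*$ and an upper bound for $A_0$. In particular they never depend on $M$.

\begin{thm}\label{thex}
There is a time $T>0$, depending only on the data and on $d,\lambda,\mu,\kappa,P$, with the following property. For every admissible $M$ which is bounded or coercive, $(S_M)$ has a unique solution on $[0,T]$, and
$$
\|(q,u)\|_{E^\fd_M(T)}\leq CA_0,\qquad \rho_*/2\leq\rho\leq2\rho^*.
$$
This applies to $(NSK)$, $(NSRW_\ee)$ and $(NSOP_\alpha)$ for all $\ee>0$ and $\alpha>0$.
\end{thm}

\subsection{Convergence}

\begin{thm}\label{thcv}
Let $(\bar q,\bar u)$ be the solution of $(NSK)$. Let $(q_\beta,u_\beta)$ be the solution of $(NSRW_\ee)$ with $\beta=1/\ee$, or of $(NSOP_\alpha)$ with $\beta=\alpha$, and let $M$ be the corresponding non-local operator. For the time $T$ of Theorem \ref{thex},
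$$
\|(q_\beta-\bar q,u_\beta-\bar u)\|_{E^\fd_M(T)}\underset{\beta\to\infty}{\longrightarrow}0,\qquad
\|(q_\beta-\bar q,u_\beta-\bar u)\|_{E^{\fd-h}_M(T)}\leq C_h\beta^{-h}.
$$
Here $h\in]0,1]$ and $C_h=C$ if $d\geq3$, while $h\in]0,1[$ and $C_h=C/(1-h)$ if $d=2$.
\end{thm}

In dimension two the constant obtained in \cite{C} also depends on $h$, through the product laws, although this is not displayed in the statement there.

\subsection{Order parameter model}

For $M$ the operator of $(NSOP_\alpha)$, set
$$
\|(q,c,u)\|_{F^s_\alpha}=\|(q,u)\|_{E^s_M(T)}+\|c\|_{\tL^\infty_TB^s}+\|Mc\|_{L^1_TB^s}.
$$

\begin{thm}\label{thop}
The order parameter $c_\alpha=\alpha^2(\alpha^2-\Delta)^{-1}\rho_\alpha$ satisfies
$$
\|(q_\alpha,c_\alpha-1,u_\alpha)\|_{F^\fd_\alpha}\leq CA_0,\qquad \|c_\alpha-\rho_\alpha\|_{L^1_TB^\fd}\leq C\alpha^{-2}.
$$
As $\alpha\to\infty$, both $\|c_\alpha-\rho_\alpha\|_{\tL^\infty_TB^\fd}$ and $\|(q_\alpha-\bar q,c_\alpha-\bar\rho,u_\alpha-\bar u)\|_{F^\fd_\alpha}$ tend to zero. For $h$ and $C_h$ as in Theorem \ref{thcv},
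$$
\|(q_\alpha-\bar q,c_\alpha-\bar\rho,u_\alpha-\bar u)\|_{F^{\fd-h}_\alpha}\leq C_h\alpha^{-h}.
$$
\end{thm}

Together, these three statements contain Theorems 1 to 4 of \cite{C}.

\section{Proof of Theorem \ref{thex}}

Let $0<\eta\leq\eta_0$. The threshold $\eta_0\leq1$ depends on the same quantities as $C$ and will be decreased finitely many times. Choose $N\in\N$ such that
\begin{equation}\label{tail}
\|q_0-\dot S_Nq_0\|_{B^\fd}+\|u_0-\dot S_Nu_0\|_{B^{\fd-1}}\leq\eta^2,
\end{equation}
and set
$$
r=1+\dot S_Nq_0,\qquad U=\dot S_Nu_0,\qquad T=\eta^24^{-N}.
$$
The constants $C$ do not depend on $\eta$ or $N$. Since $B^\fd$ is embedded in the continuous functions vanishing at infinity, we have $\rho_*\leq1\leq\rho^*$ and, for $\eta_0$ small,
\begin{equation}\label{novac}
\rho_*/2\leq r+a\leq2\rho^*\qquad\text{whenever }\|a\|_{B^\fd}\leq\eta.
\end{equation}
Bernstein's inequalities, together with \eqref{prod} and \eqref{compo} for $\n r^{-1}=-r^{-2}\n r$, give
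\begin{equation}\label{rU}
\|(\n r,\n r^{-1},U)\|_{B^\fd}\leq C2^N,\qquad \|(\n^2r,\n U)\|_{B^\fd}\leq C4^N.
\end{equation}

We work at the critical regularity and one derivative below it. More precisely, $(s,\iota)$ always belongs to the set
$$
\cP=\big\{(\tfrac d2,1),\ (\tfrac d2-1,\infty)\big\},\quad\text{to which }(\tfrac d2-1,1)\text{ is added if }d\geq3.
$$
We shall often use that
\begin{equation}\label{interp}
\|w\|_{\tL^2_tB^s_\iota}\leq\|w\|_{W^s_\iota(t)},\qquad \|w\|_{L^1_tB^s}\leq Ct^{1/2}\|w\|_{W^s_\iota(t)}.
\end{equation}
The first bound is H\"older's inequality. The second follows by summing $2^{js}\|w_j\|_{L^1_tL^2}\leq\min(t2^j,2^{-j})\|w\|_{W^s_\iota(t)}$.

From now on $t\leq T$. A \emph{drift} is a vector field $v$ such that either $v=0$ or $\|v-U\|_{W^\fd(t)}\leq\eta$. By \eqref{rU} and \eqref{interp}, any drift satisfies
\begin{equation}\label{drift}
\|v\|_{L^1_tB^{\fd+1}}+\|v\|_{\tL^2_tB^\fd}\leq C\eta.
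\end{equation}

\subsection{Linear estimates with stationary coefficients}

Consider the system
\begin{equation}\label{L}
\begin{cases}
\p_ta+v\cdot\n a+r\dv w=F,\\
\p_tw-r^{-1}\cA w+\n Ma=G.
\end{cases}
\end{equation}

\begin{thm}\label{thlin}
Let $M$ be admissible, $v$ a drift and $(s,\iota)\in\cP$.
\begin{enumerate}
\item[(i)] If $\p_tw-r^{-1}\cA w=G$ and $\|w\|_{W^s_\iota(t)}<\infty$, then
$$
\|w\|_{W^s_\iota(t)}\leq C\big(\|w(0)\|_{B^{s-1}_\iota}+\|G\|_{\tL^1_tB^{s-1}_\iota}\big).
$$
\item[(ii)] If $(a,w)\in E_M(t)$ solves \eqref{L} and $\|(a,w)\|_{E^s_{M,\iota}(t)}<\infty$, then
$$
\|(a,w)\|_{E^s_{M,\iota}(t)}\leq C\big(\|a(0)\|_{B^s_\iota}+\|w(0)\|_{B^{s-1}_\iota}+\|F\|_{\tL^1_tB^s_\iota}+\|G\|_{\tL^1_tB^{s-1}_\iota}\big).
$$
\item[(iii)] If $v=0$, then \eqref{L} has a unique solution in $E_M(t)$ for all initial data in $B^\fd\times B^{\fd-1}$ and all $(F,G)\in L^1_t(B^\fd\times B^{\fd-1})$.
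\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thlin}}

In this subsection $\|\cdot\|$ and $(\cdot|\cdot)$ are the norm and inner product of $L^2$. Recall that $-(\cA z|z)\geq\nu_0\|\n z\|^2$, where $\nu_0=\min(\mu,\nu)$.

\medskip\noindent\textit{Proof of (i).} We have $\p_tw_j-r^{-1}\cA w_j=g$ with $g=G_j+[\ddj,r^{-1}]\cA w$. Taking the inner product with $rw_j$ gives
$$
\tfrac12\tfrac d{dt}\|\sqrt r\,w_j\|^2+\nu_0\|\n w_j\|^2\leq C\|g\|\,\|\sqrt r\,w_j\|,
$$
so that $\|w_j\|_{L^\infty_tL^2}+4^j\|w_j\|_{L^1_tL^2}\leq C(\|w_j(0)\|+\|g\|_{L^1_tL^2})$. By \eqref{commut}, \eqref{rU} and \eqref{interp},
\begin{equation}\label{com1}
\big\|2^{j(s-1)}\|[\ddj,r^{-1}]\cA w\|_{L^1_tL^2}\big\|_{\ell^\iota}\leq C2^N\|w\|_{L^1_tB^s}\leq C\eta\|w\|_{W^s_\iota(t)}.
\end{equation}
This term is absorbed if $\eta_0$ is small.

\medskip\noindent\textit{Proof of (ii).} Fix $j$ and let $V=\dot S_jv$. With $g$ as above,
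\begin{equation}\label{Lj}
\p_ta_j+V\cdot\n a_j+r\dv w_j=f,\qquad \p_tw_j-r^{-1}\cA w_j+\n Ma_j=g,
\end{equation}
where $f=F_j+R-[\ddj,r]\dv w$ and
$$
R=V\cdot\n a_j-\ddj(v\cdot\n a)=-[\ddj,v\cdot\n]a-(v-V)\cdot\n a_j.
$$
The first expression of $R$ shows that its spectrum lies in a ball of radius $C2^j$, so $\|\n R\|\leq C2^j\|R\|$. We estimate $\|R\|$ from the second expression, using \eqref{commut}, the bound $\|v-V\|_{L^\infty}\leq C2^{-j}\|v\|_{B^{\fd+1}}$, and \eqref{drift}. Next,
$$
\n[\ddj,r]\dv w=[\ddj,r]\n\dv w+[\ddj,\n r]\dv w.
$$
The first term is treated as in \eqref{com1}. By \eqref{commut} and \eqref{rU}, the second contributes at most $C4^Nt\|w\|_{\tL^\infty_tB^{s-1}_\iota}$. Setting $e_j=\|\n f\|+\|g\|$, we have therefore
\begin{equation}\label{ej}
\big\|2^{j(s-1)}\|e_j\|_{L^1(0,t)}\big\|_{\ell^\iota}\leq C\big(\|F\|_{\tL^1_tB^s_\iota}+\|G\|_{\tL^1_tB^{s-1}_\iota}+\eta\|(a,w)\|_{E^s_{M,\iota}(t)}\big).
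\end{equation}

We now introduce the energy and a corrector:
$$
\mathcal E=\tfrac12(rw_j|w_j)+\tfrac12(Ma_j|a_j),\qquad \mathcal I=(w_j|\n a_j)+\tfrac\nu2(r^{-2}\n a_j|\n a_j).
$$
Since $r$ does not depend on time and $\cA-\nu\n\dv=\mu(\Delta-\n\dv)$, system \eqref{Lj} gives the identities
\begin{align}
\mathcal E'-(\cA w_j|w_j)={}&(Ma_j\,|\,w_j\cdot\n r-V\cdot\n a_j)+(Ma_j|f)+(rw_j|g),\label{idE}\\
\mathcal I'+(M\n a_j|\n a_j)={}&\mu\big(r^{-1}(\Delta-\n\dv)w_j\,\big|\,\n a_j\big)-\nu\big(r^{-2}\n a_j\,\big|\,\n(V\cdot\n a_j)\big)\notag\\
&+\big(\dv w_j\,\big|\,r\dv w_j+(V-\nu r^{-2}\n r)\cdot\n a_j\big)\notag\\
&+(g|\n a_j)+(w_j+\nu r^{-2}\n a_j\,|\,\n f).\label{idI}
\end{align}
Each of the first two terms on the right of \eqref{idI} is integrated by parts once. With summation over $k$ and $l$,
\begin{align*}
\big(r^{-1}(\Delta-\n\dv)w_j\,\big|\,\n a_j\big)&=-\int(\p_kw_j^l-\p_lw_j^k)\,\p_kr^{-1}\,\p_la_j,\\
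\big(r^{-2}\n a_j\,\big|\,\n(V\cdot\n a_j)\big)&=\int r^{-2}\p_kV^l\,\p_ka_j\,\p_la_j-\frac12\int\dv(r^{-2}V)|\n a_j|^2.
\end{align*}
In the first line the term containing $\p_k\p_la_j$ vanishes by antisymmetry.

Put
\begin{gather*}
Z^2=\|w_j\|^2+\|\n a_j\|^2,\qquad \mathcal D=\|\n w_j\|^2+(M\n a_j|\n a_j),\\
\gamma=4^N+\|v\|_{B^\fd}^2+\|v\|_{B^{\fd+1}}.
\end{gather*}
Then $\|\n r\|_{L^\infty}^2+\|V\|_{L^\infty}^2+\|\n V\|_{L^\infty}\leq C\gamma$, and $\int_0^t\gamma\leq C$ by \eqref{drift}. As $m(y)\leq\kappa y^2$, Plancherel's theorem gives $\|Ma_j\|^2\leq\kappa\mathcal D$ and $|(Ma_j|f)|\leq\kappa\|\n a_j\|\,\|\n f\|$. Hence \eqref{idE} and \eqref{idI} imply
\begin{align*}
\mathcal E'+\nu_0\|\n w_j\|^2&\leq C(\gamma\mathcal D)^{1/2}Z+Ce_jZ,\\
\mathcal I'+(M\n a_j|\n a_j)&\leq C\|\n w_j\|^2+C(\gamma\mathcal D)^{1/2}Z+C\gamma Z^2+Ce_jZ.
\end{align*}
Moreover $C^{-1}\|w_j\|^2\leq\mathcal E\leq CZ^2$ and $C^{-1}\|\n a_j\|^2-C\|w_j\|^2\leq\mathcal I\leq CZ^2$. For a large enough constant $K$, of the same nature as $C$, the functional $\mathcal L=K\mathcal E+\mathcal I$ is thus equivalent to $Z^2$. By Young's inequality it satisfies
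$$
\mathcal L'+C^{-1}\mathcal D\leq C\gamma\mathcal L+Ce_j\mathcal L^{1/2}.
$$
Since $m(2^j)\leq\kappa4^j$, we have $\mathcal D\geq C^{-1}m(2^j)\mathcal L$. Gronwall's lemma for $\mathcal L^{1/2}$ now yields
$$
\|Z\|_{L^\infty(0,t)}+m(2^j)\|Z\|_{L^1(0,t)}\leq C\big(Z(0)+\|e_j\|_{L^1(0,t)}\big).
$$
Multiply by $2^{j(s-1)}$, take the $\ell^\iota$ norm and use \eqref{ej}. This bounds $\|a\|_{\tL^\infty_tB^s_\iota}+\|Ma\|_{\tL^1_tB^s_\iota}$ by the right-hand side of (ii) plus $C\eta\|(a,w)\|_{E^s_{M,\iota}(t)}$. Part (i), with source $G-\n Ma$, gives the same bound for $\|w\|_{W^s_\iota(t)}$. The extra term is absorbed if $\eta_0$ is small.

\medskip\noindent\textit{Proof of (iii).} For $\tau\in[0,1]$, the function $r_\tau=1+\tau(r-1)$ obeys the same bounds as $r$, so (ii) holds for $r_\tau$ with the same constant. Let $\mathcal X$ be the Banach space of pairs in $E_M(t)$ whose time derivative is in $L^1_t(B^\fd\times B^{\fd-1})$. Let $\Lambda_\tau$ map $(a,w)\in\mathcal X$ to its initial value and to the left-hand side of \eqref{L}, with $v=0$ and coefficient $r_\tau$.

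By \eqref{prod} and \eqref{compo}, $\Lambda_\tau$ is bounded from $\mathcal X$ to the space of data in (iii), and it depends continuously on $\tau$ in operator norm. By (ii) and the equations, it is bounded below uniformly in $\tau$. The operator $\Lambda_0$ has constant coefficients. Its range is closed and contains all data with spectrum in a compact subset of $\R^d\setminus\{0\}$, because for such data \eqref{L} is a linear ordinary differential equation. These data are dense, so $\Lambda_0$ is onto. Finitely many Neumann series then show that $\Lambda_1$ is onto. Uniqueness follows from (ii).
\cqfd

\subsection{Uniform bounds}

Write $\rho=r+a$ and $u=U+w$. System $(S_M)$ becomes
\begin{equation}\label{NL}
\begin{cases}
\p_ta+u\cdot\n a+r\dv w=F(a,w),\\
\p_tw-r^{-1}\cA w+\n Ma=G(a,w)-\n M(r-1),
\end{cases}
\end{equation}
where
\begin{align*}
F(a,w)&=-a\dv u-u\cdot\n r-r\dv U,\\
G(a,w)&=-u\cdot\n u+\rho^{-1}\cA u-r^{-1}\cA w-\n H(\rho).
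\end{align*}
By \eqref{tail}, the initial value of $(a,w)$ has norm at most $\eta^2$. By \eqref{rU}, \eqref{prod} and \eqref{compo},
\begin{equation}\label{zero}
\|F(0,0)\|_{L^1_TB^\fd}+\|G(0,0)\|_{L^1_TB^{\fd-1}}+\|\n M(r-1)\|_{L^1_TB^{\fd-1}}\leq C4^NT=C\eta^2.
\end{equation}
Given two pairs $(a,w)$ and $(\bar a,\bar w)$, we write $\delta a=a-\bar a$, $\delta F=F(a,w)-F(\bar a,\bar w)$, and so on. Note that $\delta a=\delta q$ and $\delta w=\delta u$.

\begin{lem}\label{lemNL}
Assume that $\|a\|_{\tL^\infty_tB^\fd}+\|w\|_{W^\fd(t)}\leq\eta$, and likewise for $(\bar a,\bar w)$. Then for $(s,\iota)\in\cP$,
$$
\|\delta F\|_{\tL^1_tB^s_\iota}+\|\delta G\|_{\tL^1_tB^{s-1}_\iota}\leq C\eta\|\delta w\|_{W^s_\iota(t)}+C\int_0^t\big(1+\|u\|_{B^{\fd+1}}\big)\|\delta a\|_{B^s_\iota}\,d\tau.
$$
In particular, the left-hand side is at most $C\eta\|(\delta a,\delta w)\|_{E^s_{M,\iota}(t)}$ for any $M$.
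\end{lem}

\pf We have
\begin{align*}
\delta F&=-\big[\bar a\dv\delta w+\delta w\cdot\n r\big]-\delta a\dv u,\\
\delta G&=\big[(\bar\rho^{-1}-r^{-1})\cA\delta w-\bar u\cdot\n\delta w-\delta w\cdot\n u\big]+(\rho^{-1}-\bar\rho^{-1})\cA u-\n\big(H(\rho)-H(\bar\rho)\big).
\end{align*}
The coefficients of the five terms in brackets satisfy
$$
\|(\bar a,\bar\rho^{-1}-r^{-1})\|_{\tL^\infty_tB^\fd}+\|(\n r,\bar u)\|_{\tL^2_tB^\fd}+\|\n u\|_{L^1_tB^\fd}\leq C\eta,
$$
by \eqref{novac}, \eqref{compo}, \eqref{rU} and \eqref{drift}. So \eqref{prod} with $s_1=\fd$, and \eqref{interp}, bound these terms by $C\eta\|\delta w\|_{W^s_\iota(t)}$. The other three terms are estimated at fixed time by \eqref{compo} and \eqref{prod}, taking $s_1=\fd-1$ for the factor $\cA u$. This gives the integral. The last assertion follows from \eqref{drift} and $T\leq\eta$.
\cqfd

\begin{prop}\label{propap}
Let $M$ be admissible. Every solution of $(S_M)$ on $[0,t]$, with $t\leq T$, satisfies $\|(a,w)\|_{E^\fd_M(t)}\leq\eta/2$.
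\end{prop}

\pf The function $X(\tau)=\|(a,w)\|_{E^\fd_M(\tau)}$ is continuous by dominated convergence, and $X(0)\leq\eta^2$. As long as $X(\tau)\leq\eta$, the field $u$ is a drift on $[0,\tau]$. Apply Theorem \ref{thlin}(ii) to \eqref{NL}, and use \eqref{zero} and Lemma \ref{lemNL} with $(\bar a,\bar w)=0$. We obtain
$$
X(\tau)\leq C\eta^2+C\eta X(\tau)\leq C\eta^2\leq\eta/2
$$
if $\eta_0$ is small. So $X$ never reaches $\eta$.
\cqfd

The time in Theorem \ref{thex} is the one associated with $\eta=\min(\eta_0,A_0)$. (If $A_0=0$ we take $\eta=\eta_0$, and zero is a solution.) Since $\|(r-1,U)\|_{E^\fd_M(T)}\leq CA_0$, the bounds of the theorem follow from Proposition \ref{propap} and \eqref{novac}. It remains to prove existence and uniqueness.

\subsection{Existence and uniqueness for coercive operators}

Assume that $m(y)\geq\theta\kappa y^2$. By interpolation,
\begin{equation}\label{gain}
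\|\n a\|_{\tL^2_tB^\fd}\leq C\theta^{-1/2}\|(a,w)\|_{E^\fd_M(t)},
\end{equation}
so the transport term can be treated as a source. In this paragraph only, we use a smaller value of $\eta$, depending on $\theta$, with the corresponding $N$, $r$, $U$ and $T$. For $(a,w)$ in the closed ball of radius $\eta$ of $E_M(t)$, let $\Phi(a,w)$ be the solution of \eqref{L} with $v=0$, with the initial value of \eqref{NL}, and with sources
$$
F(a,w)-u\cdot\n a\qquad\text{and}\qquad G(a,w)-\n M(r-1).
$$
We have $\delta(u\cdot\n a)=u\cdot\n\delta a+\delta w\cdot\n\bar a$. Hence Theorem \ref{thlin}, Lemma \ref{lemNL}, \eqref{drift} and \eqref{gain} show that $\Phi$ is Lipschitz with constant $C\theta^{-1/2}\eta$. Also $\|\Phi(0)\|_{E^\fd_M(t)}\leq C\eta^2$ by \eqref{zero}. For $\eta$ small, $\Phi$ is a contraction of the ball, and its fixed point is a solution. By Proposition \ref{propap} every solution lies in the ball, so it is this fixed point.

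This argument applies from any initial time. Thus $(S_M)$ has a unique maximal solution, defined on some interval $[0,T^*[$.

Return now to the time $T$ of Theorem \ref{thex}, and suppose that $T^*\leq T$. Proposition \ref{propap} bounds the solution in $E_M(t)$, and keeps $\rho\geq\rho_*/2$, uniformly for $t<T^*$. By \eqref{gain} and the equations, $\p_t(q,u)\in L^1(0,T^*;B^\fd\times B^{\fd-1})$. The solution therefore has a limit at $T^*$, with positive density, and can be continued. This is a contradiction, so $T^*>T$.

\subsection{Existence and uniqueness for bounded operators}

Differences of solutions are now measured with one derivative less. We first check that the corresponding norms are finite.

\begin{lem}\label{lemfin}
Let $(q,u)$ and $(\bar q,\bar u)$ be solutions on $[0,T]$, with the same data, for two admissible operators $M'$ and $M''$. Then $\|\delta q\|_{\tL^\infty_TB^{\fd-1}}$ and $\|\delta u\|_{W^{\fd-1}_\iota(T)}$ are finite for $(\fd-1,\iota)\in\cP$.
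\end{lem}

\pf Both velocities belong to $L^1_TB^\fd$. So $\p_t\delta q=-\dv(\rho u-\bar\rho\bar u)\in L^1_TB^{\fd-1}$, which proves the first claim.

By \eqref{prod} and \eqref{compo}, the terms $u\cdot\n u$ and $\rho^{-1}\cA u$, their analogues with bars, and $\n(H(\rho)-H(\bar\rho))$ belong to $\tL^1_TB^{\fd-2}_\iota$. So do $\n M'q$ and $\n M''\bar q$: for $j\leq0$ because the symbols are at most $\kappa y^2$, and for $j>0$ by the definition of a solution. Hence $\p_t\delta u\in\tL^1_TB^{\fd-2}_\iota$, and $\delta u\in\tL^\infty_TB^{\fd-2}_\iota$. Finally $\delta u\in L^1_TB^\fd$.
\cqfd

\begin{lem}\label{lemstab}
In the setting of Lemma \ref{lemfin}, let $M$ be admissible and bounded, and put
$$
\sigma=\|(M'-M)q\|_{L^1_TB^{\fd-1}}+\|(M''-M)\bar q\|_{L^1_TB^{\fd-1}}.
$$
Then $\|\delta q\|_{\tL^\infty_TB^{\fd-1}}+\|\delta u\|_{W^{\fd-1}_\infty(T)}+\|\delta u\|_{L^1_TB^\fd}$ vanishes if $\sigma=0$. For fixed $M$ and fixed data, it tends to zero with $\sigma$.
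\end{lem}

\pf Proposition \ref{propap} applies to both solutions. Let $Y(t)=\|\delta u\|_{W^{\fd-1}_\infty(t)}$. We have
$$
\p_t\delta q+u\cdot\n\delta q=-\delta q\dv u-\dv(\bar\rho\,\delta u).
$$
The $L^2$ estimate for each block, with \eqref{commut}, \eqref{prod} and \eqref{drift}, gives
$$
\|\delta q\|_{\tL^\infty_tB^{\fd-1}}\leq C\eta\|\delta q\|_{\tL^\infty_tB^{\fd-1}}+C\|\delta u\|_{L^1_tB^\fd},
$$
and the first term on the right is absorbed.

The quantity $2^{jd/2}\|\delta u_j\|_{L^1_tL^2}$ is bounded by each of $4^jY(t)$, $Y(t)$ and $C2^{-j}$. Use these three bounds for $j\leq0$, $0<j\leq J$ and $j>J$ respectively, where $J$ is the integer part of $\log_2(e+1/Y(t))$. We obtain
\begin{equation}\label{log}
\|\delta q\|_{\tL^\infty_tB^{\fd-1}}+\|\delta u\|_{L^1_tB^\fd}\leq C\omega(Y(t)),\qquad \omega(y)=y\log(e+1/y),\quad\omega(0)=0.
\end{equation}

The equation for the velocities is
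$$
\p_t\delta u-r^{-1}\cA\delta u=\delta G-\n M\delta q-\n(M'-M)q+\n(M''-M)\bar q.
$$
Apply Theorem \ref{thlin}(i) and Lemma \ref{lemNL} with $(s,\iota)=(\fd-1,\infty)$, absorb the term $C\eta Y(t)$, and use \eqref{log}:
$$
Y(t)\leq C\sigma+C\int_0^t\big(1+\sup m+\|u\|_{B^{\fd+1}}\big)\,\omega(Y(\tau))\,d\tau.
$$
The function $\omega$ is increasing and $\int_0^1dy/\omega(y)=\infty$. Osgood's lemma and \eqref{log} give the result.
\cqfd

Let $M$ be bounded. Lemma \ref{lemstab} with $M'=M''=M$ gives uniqueness.

For existence, let $M_\theta=(1-\theta)M-\theta\kappa\Delta$ with $\theta\in]0,1]$. This operator is admissible and coercive, so $(S_{M_\theta})$ has a solution $(q_\theta,u_\theta)$ on $[0,T]$, which obeys Proposition \ref{propap}. The symbols satisfy $0\leq m_\theta-m\leq\theta\kappa y^2\leq m_\theta$. Since $\theta y^2\leq\theta^{1/2}y(1+\theta y^2)$, it follows that
\begin{equation}\label{theta}
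\|(M_\theta-M)q_\theta\|_{L^1_TB^{\fd-1}}\leq C\theta^{1/2}\big(\|q_\theta\|_{L^1_TB^\fd}+\|M_\theta q_\theta\|_{L^1_TB^\fd}\big)\leq C\theta^{1/2}.
\end{equation}
By Lemma \ref{lemstab}, the family $(a_\theta,w_\theta)$ satisfies the Cauchy criterion as $\theta\to0$ for the norms of that lemma. In particular each block converges in $\mathcal C([0,T];L^2)$. As $m\leq m_\theta$, Fatou's lemma shows that the limits are the blocks of a pair $(a,w)$ with $\|(a,w)\|_{E^\fd_M(T)}\leq\eta/2$, and that convergence holds in the norms of Lemma \ref{lemstab}. This pair is continuous in time, since its blocks are continuous and their series converges normally.

It remains to pass to the limit in the equations. In the mass equation,
$$
\rho_\theta u_\theta-\rho u=\rho_\theta(u_\theta-u)+(q_\theta-q)u\longrightarrow0\quad\text{in }L^1_TB^\fd+L^1_TB^{\fd-1}.
$$
In the second equation of \eqref{NL}, Lemma \ref{lemNL} gives $G(a_\theta,w_\theta)\to G(a,w)$ in $\tL^1_TB^{\fd-2}_\infty$. The other terms are linear, and they converge as distributions, thanks to \eqref{theta} for the capillary one. Hence $(q,u)$ solves $(S_M)$, and Theorem \ref{thex} is proved.
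\cqfd

\section{Proof of the convergence}

\subsection{Proof of Theorem \ref{thcv}}

Let $M_0=-\kappa\Delta$. We write $(q,u)$ for $(q_\beta,u_\beta)$. Subtracting the two systems \eqref{NL}, we get
$$
\begin{cases}
\p_t\delta a+u\cdot\n\delta a+r\dv\delta w=\delta F-\delta w\cdot\n\bar a,\\
\p_t\delta w-r^{-1}\cA\delta w+\n M\delta a=\delta G+\n(M_0-M)\bar q,
\end{cases}
$$
with zero initial data. For $(s,\iota)\in\cP$, the $E^s_{M,\iota}(T)$ norm of $(\delta a,\delta w)$ is finite, by Theorem \ref{thex}, Lemma \ref{lemfin} and the boundedness of $M$.

Proposition \ref{propap} and \eqref{gain}, applied to the Korteweg solution, give $\|\n\bar a\|_{\tL^2_TB^\fd}\leq C\eta$. Hence
$$
\|\delta w\cdot\n\bar a\|_{\tL^1_TB^s_\iota}\leq C\eta\|\delta w\|_{W^s_\iota(T)}.
$$
We apply Theorem \ref{thlin}(ii) and Lemma \ref{lemNL}, and absorb the terms carrying a factor $\eta$. For both non-local models $0\leq\kappa y^2-m(y)\leq\kappa y^2\min(1,y/\beta)$. Therefore
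$$
\|(\delta q,\delta u)\|_{E^s_{M,\iota}(T)}\leq C\|(M_0-M)\bar q\|_{L^1_TB^s}\leq C\sum_j\min(1,2^j/\beta)\,2^{j(s+2)}\|\bar q_j\|_{L^1_TL^2}.
$$
Recall that $\|\bar q\|_{L^1_TB^{\fd+2}}\leq C$. For $s=\fd$, the right-hand side is bounded by $C$, and it tends to zero by dominated convergence. For $s=\fd-1$ it is at most $C/\beta$.

Let $x_j$ be the contribution of the $j$-th block to $\|(\delta q,\delta u)\|_{E^\fd_M(T)}$, so that the $E^{\fd-h}_M(T)$ norm equals $\sum_j2^{-jh}x_j$. We know that $\sum_jx_j\leq C$. If $d\geq3$, we also have $\sum_j2^{-j}x_j\leq C/\beta$, and H\"older's inequality gives the rate. If $d=2$, we have $x_j\leq C2^j/\beta$, and
$$
\sum_j2^{-jh}x_j\leq\frac C\beta\sum_{2^j\leq\beta}2^{j(1-h)}+\beta^{-h}\sum_{2^j>\beta}x_j\leq\frac{C}{1-h}\,\beta^{-h}.
$$
This proves Theorem \ref{thcv}.
\cqfd

\subsection{Proof of Theorem \ref{thop}}

Let $\Psi=\alpha^2(\alpha^2-\Delta)^{-1}$, whose symbol takes values in $[0,1]$. We have $c_\alpha-1=\Psi q_\alpha$ and $c_\alpha-\rho_\alpha=-(\kappa\alpha^2)^{-1}Mq_\alpha$, so the first two bounds follow from Theorem \ref{thex}. Next,
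$$
c_\alpha-\bar\rho=\Psi(q_\alpha-\bar q)-(1-\Psi)\bar q,\qquad c_\alpha-\rho_\alpha=-(1-\Psi)(q_\alpha-\bar q)-(1-\Psi)\bar q.
$$
The terms in $q_\alpha-\bar q$ are controlled by Theorem \ref{thcv}. The symbol of $1-\Psi$ is at most $\min(1,y/\alpha)$. Thus, for $h\in[0,1]$,
\begin{multline*}
\|(1-\Psi)\bar q\|_{\tL^\infty_TB^{\fd-h}}+\|M(1-\Psi)\bar q\|_{L^1_TB^{\fd-h}}\\
\leq C\sum_j2^{-jh}\min(1,2^j/\alpha)\,2^{j\fd}\big(\|\bar q_j\|_{L^\infty_TL^2}+4^j\|\bar q_j\|_{L^1_TL^2}\big).
\end{multline*}
This is at most $C\alpha^{-h}$, and for $h=0$ it tends to zero by dominated convergence.
\cqfd

\section{Appendix}

We use the homogeneous Littlewood-Paley decomposition of \cite[Chapter 2]{BCD}. Thus $\dot S_j=\chi(2^{-j}|\n|)$ and $\ddj=\dot S_{j+1}-\dot S_j$, and the spectrum of $\ddj f$ lies in $\{\frac34\leq2^{-j}|\xi|\leq\frac83\}$. The estimates \eqref{prod} and \eqref{compo} also hold at fixed time.

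\medskip\noindent\textbf{Products} (\cite[Section 2]{CMZ}). Let $s_1,s_2\leq\fd$ and $1/p=1/p_1+1/p_2$. If $\iota=1$, assume $s_1+s_2>0$. If $\iota=\infty$, assume $s_1+s_2\geq0$ and $s_2<\fd$. Then
\begin{equation}\label{prod}
\|fg\|_{\tL^p_tB^{s_1+s_2-\fd}_\iota}\leq C\|f\|_{\tL^{p_1}_tB^{s_1}}\|g\|_{\tL^{p_2}_tB^{s_2}_\iota}.
\end{equation}
For $(s,\iota)\in\cP$, the choices $(s_1,s_2)=(\fd,s)$, $(\fd,s-1)$ and $(\fd-1,s)$ are all allowed.

\medskip\noindent\textbf{Composition} (\cite[Section 2]{CMZ}). Let $\Theta$ be smooth on $]0,\infty[$, and let $\rho$ take values in $[\rho_*/2,2\rho^*]$. Then $\|\Theta(\rho)-\Theta(1)\|_{\tL^\infty_tB^\fd}\leq C_\Theta\|\rho-1\|_{\tL^\infty_tB^\fd}$. For two such densities, write $\Theta(\rho)-\Theta(\bar\rho)=\delta\rho\int_0^1\Theta'(\bar\rho+\tau\delta\rho)\,d\tau$ and use \eqref{prod}. If $\rho-1$ and $\bar\rho-1$ are bounded by $C$ in $\tL^\infty_tB^\fd$, this gives
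\begin{equation}\label{compo}
\|\Theta(\rho)-\Theta(\bar\rho)\|_{\tL^\infty_tB^s_\iota}\leq C_\Theta\|\rho-\bar\rho\|_{\tL^\infty_tB^s_\iota},\qquad(s,\iota)\in\cP.
\end{equation}

\medskip\noindent\textbf{Commutators} (\cite[Lemma 2.100]{BCD}, see also \cite[Section 2]{Dsurvey}). If $-\fd<\varsigma\leq\fd$, or if $\varsigma=-\fd$ and $\iota=\infty$, then
\begin{equation}\label{commut}
\big\|2^{j\varsigma}\|[\ddj,b]\p_kf\|_{L^2}\big\|_{\ell^\iota}\leq C\|\n b\|_{B^\fd}\|f\|_{B^\varsigma_\iota}.
\end{equation}
This covers $\varsigma=s$ and $\varsigma=s-1$ for $(s,\iota)\in\cP$. Since we need the endpoint, we recall the argument. In Bony's decomposition,
$$
[\ddj,b]\p_kf=[\ddj,T_b]\p_kf-\big(T_{\p_kf_j}b+R(b,\p_kf_j)\big)+\ddj\big(T_{\p_kf}b+R(b,\p_kf)\big).
$$
By the mean value formula and Bernstein's inequalities, the first two terms are bounded in $L^2$ by $C\|\n b\|_{L^\infty}\sum_{|j'-j|\leq4}\|f_{j'}\|_{L^2}$. The last one is handled by the continuity of the paraproduct, as $\varsigma-1<\fd$, and of the remainder. The latter requires $\fd+\varsigma>0$, or $\fd+\varsigma=0$ when $\iota=\infty$.

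\medskip\noindent\textbf{Osgood's lemma} (\cite[Lemma 3.4]{BCD}). Let $\omega$ be continuous and increasing, with $\omega(0)=0$ and $\int_0^1dy/\omega(y)=\infty$. Let $\gamma\geq0$ be integrable, and let $Y\geq0$ be bounded and measurable, with $Y(t)\leq\sigma+\int_0^t\gamma\,\omega(Y)\,d\tau$. If $\sigma=0$, then $Y=0$. If $\sigma>0$, then $\int_\sigma^{Y(t)}dy/\omega(y)\leq\int_0^t\gamma\,d\tau$.

\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \textit{Fourier analysis and nonlinear partial differential equations}, Grundlehren der mathematischen Wissenschaften 343, Springer, 2011.
\bibitem{C} F. Charve, Local in time results for local and non-local capillary Navier-Stokes systems with large data, \textit{J. Differential Equations} 256 (2014); arXiv:1306.2285.
\bibitem{Corder} F. Charve, Convergence of a low order non-local Navier-Stokes-Korteweg system: the order-parameter model, \textit{Asymptot. Anal.} 100 (2016); arXiv:1302.2617.
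\bibitem{CH} F. Charve and B. Haspot, Convergence of capillary fluid models: from the non-local to the local Korteweg model, \textit{Indiana Univ. Math. J.} 60 (2011); arXiv:1101.2398.
\bibitem{CMZ} Q. Chen, C. Miao and Z. Zhang, Well-posedness in critical spaces for the compressible Navier-Stokes equations with density dependent viscosities, \textit{Rev. Mat. Iberoam.} 26 (2010); arXiv:0811.4215.
\bibitem{Dinv} R. Danchin, Global existence in critical spaces for compressible Navier-Stokes equations, \textit{Invent. Math.} 141 (2000), 579--614.
\bibitem{Duniq} R. Danchin, On the uniqueness in critical spaces for compressible Navier-Stokes equations, \textit{NoDEA} 12 (2005), 111--128.
\bibitem{Dtruly} R. Danchin, Well-posedness in critical spaces for barotropic viscous fluids with truly not constant density, \textit{Comm. Partial Differential Equations} 32 (2007), 1373--1397.
\bibitem{DLag} R. Danchin, A Lagrangian approach for the compressible Navier-Stokes equations, \textit{Ann. Inst. Fourier} 64 (2014), 753--791.
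\bibitem{Dsurvey} R. Danchin, Fourier analysis methods for the compressible Navier-Stokes equations, arXiv:1507.02637.
\bibitem{DD} R. Danchin and B. Desjardins, Existence of solutions for compressible fluid models of Korteweg type, \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 18 (2001), 97--133.
\bibitem{DS} J. E. Dunn and J. Serrin, On the thermomechanics of interstitial working, \textit{Arch. Rational Mech. Anal.} 88 (1985), 95--133.
\bibitem{R1} C. Rohde, On local and non-local Navier-Stokes-Korteweg systems for liquid-vapour phase transitions, \textit{Z. Angew. Math. Mech.} 85 (2005), 839--857.
\bibitem{R2} C. Rohde, A local and low-order Navier-Stokes-Korteweg system, \textit{Contemp. Math.} 526 (2010), 315--337.
\end{thebibliography}

\end{document}
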